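# CLASSIFICATION OF $C^*$-ALGEBRAS OF HILBERT MODULE PRODUCT SYSTEMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify Hirshberg's continuous analogues $\mathcal W_E$ of Pimsner's Toeplitz algebras, for a class of product systems which includes the spatial ones and those generated by classical or quantum Markov semigroups with a smooth generator. Provided that no part of the system is deterministic, we find all ideals of $\mathcal W_E$ and show that it is stable and strongly purely infinite. Over a nuclear coefficient algebra it absorbs $\mathcal O_2$, and the lattice of invariant ideals of the coefficient algebra is a complete isomorphism invariant. For coefficient algebras of type I the proviso is also necessary. For example, the $C^*$-algebra of a diffusion remembers its lattice of closed absorbing sets and nothing else.

Hirshberg ([H1]) attached to every product system $E$ of Hilbert bimodules over a $C^*$-algebra $\mathcal A$ an algebra $\mathcal W_E$ of convolution operators on the continuous Fock module. It is the continuous time version of Pimsner's Toeplitz algebra ([P]). For $\mathcal A=\mathbb C$ it is essentially Arveson's spectral algebra, and for a Markov chain it is a continuous time Cuntz–Krieger algebra. The main theorem of [H1] says that $KK(\mathcal W_E,\mathcal W_E)=0$ for all $E$. So $K$-theory does not separate any two of these algebras, and one would like to know what they are and how much of $E$ they retain.

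We answer this for product systems with a regular unit. The terms are defined below.

**Theorem 1.** *Let $E$ be a continuous product system over a separable unital $C^*$-algebra $\mathcal A$. Suppose that $E$ has a regular unit and is nowhere deterministic.*

1. *The map $I\mapsto\mathcal J_I$ is an isomorphism from the lattice of invariant ideals of $\mathcal A$ onto the lattice of all ideals of $\mathcal W_E$.*
2. *$\mathcal W_E$ is stable and strongly purely infinite.*
3. *If $\mathcal A$ is nuclear, then $\mathcal W_E$ is nuclear and $\mathcal W_E\cong\mathcal W_E\otimes\mathcal O_2$. Two such algebras, over possibly different nuclear coefficient algebras, are isomorphic if and only if the lattices of invariant ideals are order isomorphic.*

**Theorem 2.** *If $E$ has a regular unit and fails to be nowhere deterministic, then some subquotient of $\mathcal W_E$ is Morita equivalent to a non-zero subquotient of $\mathcal A$. Consequently, for $\mathcal A$ of type I and $E$ with a regular unit, the following are equivalent: $E$ is nowhere deterministic; $\mathcal W_E$ is purely infinite; $\mathcal W_E$ absorbs $\mathcal O_2$.*

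Earlier structural results mostly concern $\mathcal A=\mathbb C$. For non-trivial systems with a unit, Arveson proved simplicity ([A1], [A2] Theorem 4.6.2), and Zacharias proved $K$-contractibility and found infinite projections ([Z]; see also [HZ]). A paper of Zacharias on pure infiniteness of spectral algebras is cited in [H2]. We have not seen it, and we claim nothing new for $\mathcal A=\mathbb C$. For general coefficients, Hirshberg established a universal property ([H2]), and semigroups of endomorphisms were treated by Khoshkam and Skandalis ([KS]). We know of no earlier result on the full ideal structure or the classification of $\mathcal W_E$ with general coefficients. Related results in discrete time are those of Kumjian ([Ku]) and Katsura ([Ka]).

Our use of a unit to produce projections comes from the theory of spectral algebras, and the compression argument is modeled on that of Cuntz ([Cu]). We do not treat systems without a regular unit.

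**Definition 3.** A *continuous product system* over $\mathcal A$ (compare [S1]) is a second countable continuous Banach bundle $E$ over $[0,\infty)$ with the following structure. Each fiber $E_t$ is a Hilbert $\mathcal A$-module with a unital left action by adjointable operators, and $E_0=\mathcal A$. There is an associative multiplication which extends the module actions and induces unitaries $E_s\otimes_{\mathcal A}E_t\to E_{s+t}$. The multiplication and the inner product are continuous.

A *unit* is a continuous section $u$ with $u_0=1$, $u_su_t=u_{s+t}$ and $\langle u_t,u_t\rangle=1$. Its *Markov semigroup* is $P_t(a)=\langle u_t,au_t\rangle$, with generator $L$.

We fix a unit $u$. By continuity,
$$\lim_{r\to0}\|u_r\eta-\eta u_r\|=0\qquad(\eta\in E_t,\ t\ge0).\tag{1}$$
The Fock module $\mathcal F$ is the completion of $C_c(E)$ for the inner product $\int\langle\xi(t),\zeta(t)\rangle dt$. Each $g\in L^2(\mathbb R_+)$ gives a vector $gu\in\mathcal F$. With $\chi_\sigma=\sigma^{-1/2}1_{[0,\sigma]}$ we have
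$$a=\lim_{\sigma\to0}\langle\chi_\sigma u,a\chi_\sigma u\rangle\qquad(a\in\mathcal A).\tag{2}$$
So left multiplication embeds every $E_t$ isometrically in the algebra $\mathcal B(\mathcal F)$ of adjointable operators, and $\eta^*\eta'=\langle\eta,\eta'\rangle$ on $E_t$. The algebra $\mathcal W=\mathcal W_E$ is generated by the operators $W_f=\int f(t)dt$, $f\in C_c(E)$. A continuous product system is measurable in the sense of [H1], and this is the algebra defined there.

**Definition 4.** An ideal $I\subseteq\mathcal A$ is *invariant* if $\langle E_t,IE_t\rangle\subseteq I$ for all $t$. The modules $E_t/E_tI$ then form a product system $E/I$ over $\mathcal A/I$, with Fock module $\mathcal F/\mathcal FI$. The kernel of the surjection $\mathcal W_E\to\mathcal W_{E/I}$ is
$$\mathcal J_I=\{w\in\mathcal W\mid w\mathcal F\subseteq\mathcal FI\}.$$

The operators $u_t$ form a semigroup of isometries with $u_tu_t^*\to0$ strongly. Induce a faithful representation of $\mathcal A$ through $\mathcal F$. By Cooper's theorem ([Co]), $u_t$ then becomes a multiple of the unilateral shift on $L^2(\mathbb R_+)$. Hence the operators $\int g(t)u_tdt$ generate a copy $\mathcal T\subseteq\mathcal W$ of the classical Wiener–Hopf algebra, which contains $\mathcal K=\mathcal K(L^2(\mathbb R_+))$. We have $k(gu)=(kg)u$ for $k\in\mathcal T$. Put
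$$Q_t=1-u_tu_t^*,\qquad Z_\lambda=\int_0^\infty e^{i\lambda x}dQ_x,\qquad E_t^\circ=Q_tE_t=\{\eta\in E_t\mid\langle u_t,\eta\rangle=0\}.$$
The integral is a norm limit of Riemann sums. In the shift picture, $Q_t$ and $Z_\lambda$ are multiplication by $1_{[0,t]}$ and $e^{i\lambda x}$. In particular $Z_\lambda u_tZ_\lambda^*=e^{i\lambda t}u_t$.

**Definition 5.** The unit $u$ is *regular* if

(R1) the domain of $L$ contains a dense $*$-subalgebra, and

(R2) $\|\eta^*Z_\lambda\eta'\|\to0$ as $|\lambda|\to\infty$, for all $t>0$ and $\eta,\eta'\in E_t^\circ$.

Condition (R2) is a Riemann–Lebesgue property. Proposition A.4 gives two criteria for it in terms of $P$. Regularity passes to the quotients $E/I$.

**Definition 6.** The *deterministic ideal* is
$$D(E)=\{a\in\mathcal A\mid \lim_{t\to0}\|aQ_t\|_{\mathcal B(E_t)}=0\}.$$
It is a closed left ideal, and it is two-sided by (1). We call $E$ *nowhere deterministic* if $D(E/I)=0$ for every invariant ideal $I$.

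The projection $1-Q_t$ has rank one on $E_t$, so $\|aQ_t\|_{\mathcal B(E_t)}$ is at least the distance from $a$ to the compact operators on $E_t$. Thus $D(E)$ plays the role of the ideal of elements which act compactly on a Pimsner bimodule.

Examples:

(1) A system is *spatial* ([S2]) if it has a unit which commutes with $\mathcal A$. Then $P_t=\mathrm{id}$, and the unit is regular by Proposition A.4(a). The same holds for every unit whose Markov semigroup has a bounded generator, and so for every unit when $\mathcal A$ is finite dimensional.

(2) Let $\mathcal A$ be simple and $u$ regular. If $D(E)=\mathcal A$, then $E_t=u_t\mathcal A$ for all $t$. In that case $P$ is a semigroup of endomorphisms and $\mathcal W_E$ is the algebra of [KS]. In every other case $\mathcal W_E$ is simple and purely infinite, and it is $\mathcal O_2\otimes\mathcal K$ if $\mathcal A$ is nuclear.

(3) Every point-norm continuous semigroup $P$ of unital completely positive maps comes from a unit which generates a continuous product system ([BS], [S1]). An ideal $I$ is invariant exactly when $P_t(I)\subseteq I$ for all $t$. Proposition A.4(b) applies, for instance, to the heat semigroup on an irrational rotation algebra, which therefore gives $\mathcal O_2\otimes\mathcal K$. It also applies to the Poisson semigroup on $C_r^*(\mathbb F_2)$, which gives a simple purely infinite algebra.

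(4) For a Markov chain on a finite set, $E_t$ consists of the $L^2$ functions on paths of duration $t$. Up to time reversal, this is the system of [H1], Example 3. Invariant ideals correspond to absorbing sets of states. Suppose that every communicating class has at least two states. Within an absorbing set, the paths ending at a given state then support an infinite dimensional space, so $E$ is nowhere deterministic. Hence $\mathcal W_E$ is classified by the partially ordered set of communicating classes. In contrast with Cuntz–Krieger algebras, all irreducible chains with at least two states give the same algebra $\mathcal O_2\otimes\mathcal K$.

(5) Let $L=X_0+\sum X_j^2$, where the $X_j$ are smooth vector fields on a closed manifold $M$. Proposition A.4(b) applies with $\mathcal A_0=C^\infty(M)$. Invariant ideals correspond to closed absorbing sets $C$.

Suppose that the transition probabilities $P_t(z,\cdot)$, $t>0$, have no atoms. The fiber of $E_t$ at $z$ contains $L^2(P_t(z,\cdot))$, where $a\in C(M)$ acts with essential norm at least $|P_ta(z)|$. Taking the supremum over $z\in C$ and letting $t\to0$, we see that $E$ is nowhere deterministic. So the lattice of closed absorbing sets is a complete invariant of $\mathcal W_E$.

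Brownian motion on a connected $M$ gives $\mathcal O_2\otimes\mathcal K$. The operator $\sin^2(x/2)\partial_x+\partial_y^2$ on the torus gives an algebra with a totally ordered continuum of ideals.

## Proof of pure infiniteness and $\mathcal O_2$-absorption

Throughout, $u$ is a regular unit. We cut $\mathcal W$ down by a rank one projection of $\mathcal K$. The corner contains a copy of $\mathcal A$, has a conditional expectation onto it, and carries a modified gauge action. The main step is to show that this action makes suitable elements asymptotically orthogonal in norm. They replace the aperiodic words of the discrete theory.

We use three facts from the appendix. The elements of $E$ are multipliers of $\mathcal W$. The operators $e_\sigma=\sigma^{-1}\int_0^\sigma u_tdt$ form an approximate unit. The products $W_fW_g^*$ span a dense subspace.

**Lemma 7.** *For each $a\in\mathcal A$ there is a unique $a^\flat\in\mathcal B(\mathcal F)$ which commutes with all $u_t,u_t^*$ and satisfies $\|(a-a^\flat)Q_t\|\to0$ as $t\to0$. The map $a\mapsto a^\flat$ is a unital $*$-homomorphism.*

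*Proof.* If $T=Q_\delta TQ_\delta$, then $\sum_{j\ge0}u_{j\delta}Tu_{j\delta}^*$ is a strictly convergent orthogonal sum of norm $\|T\|$. An operator $S$ which commutes with all $u_t,u_t^*$ is the sum of this form with $T=SQ_\delta$, so $\|S\|=\|SQ_\delta\|$. This gives uniqueness and $\|a^\flat\|\le\|a\|$. It is therefore enough to construct a self-adjoint $a^\flat$ for self-adjoint $a$ in the subalgebra of (R1).

Put $\epsilon_\delta=\|au_\delta-u_\delta a\|$. Since $a$ and $a^2$ lie in the domain of $L$,
$$\epsilon_\delta^2=\|P_\delta(a^2)-P_\delta(a)a-aP_\delta(a)+a^2\|=O(\delta).$$
Both $\|P_\delta(a)-a\|$ and $\|Q_\delta au_\delta\|$ are at most $\epsilon_\delta$. Let
$$a_\delta=\sum_{j\ge0}u_{j\delta}Q_\delta aQ_\delta u_{j\delta}^*.$$
This operator is self-adjoint and commutes with $u_\delta$. From $Q_{2\delta}=Q_\delta+u_\delta Q_\delta u_\delta^*$ we get $a_{2\delta}-a_\delta=\sum_ju_{2j\delta}Tu_{2j\delta}^*$, where
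$$T=u_\delta Q_\delta(P_\delta(a)-a)Q_\delta u_\delta^*+Q_\delta au_\delta Q_\delta u_\delta^*+u_\delta Q_\delta u_\delta^*aQ_\delta .$$
So $\|a_{2\delta}-a_\delta\|\le3\epsilon_\delta$, and $a_{2^{-n}}$ converges in norm to an operator $a^\flat$. It commutes with $u_t$ for dyadic $t$, hence for all $t$. For $\delta=2^{-n}$,
$$\|(a-a^\flat)Q_\delta\|\le\epsilon_\delta+\|a_\delta-a^\flat\|\to0,$$
and the left side is monotone in $\delta$. Multiplicativity follows from uniqueness and the identity
$$(ab-a^\flat b^\flat)Q_t=a(b-b^\flat)Q_t+(a-a^\flat)Q_tb^\flat.\qquad\square$$

Note that $a^\flat$ commutes with $\mathcal K$, $Q_t$ and $Z_\lambda$.

**Definition 8.** Let $p=|\chi_1\rangle\langle\chi_1|\in\mathcal K$, $\ \mathcal C=p\mathcal Wp$ and $\Omega=\chi_1u\in p\mathcal F$. For $a\in\mathcal A$ and $c\in\mathcal C$ put
$$\iota(a)=pa^\flat,\qquad\omega(c)=\langle\Omega,c\Omega\rangle,\qquad\mathbb E=\iota\circ\omega,\qquad\mathcal R=\{c\in\mathcal C\mid c^*\Omega=0\}.$$
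Let $(\Gamma_\lambda\xi)(t)=e^{i\lambda t}\xi(t)$ be the gauge group on $\mathcal F$, and put
$$Y_\lambda=Z_\lambda^*\Gamma_\lambda,\qquad\beta_\lambda(c)=Y_\lambda cY_\lambda^*.$$

**Claim 9.**

1. *$\iota$ is a unital $*$-homomorphism $\mathcal A\to\mathcal C$ with $\iota(a)\Omega=\Omega a$. Thus $\mathbb E$ is a conditional expectation onto $\iota(\mathcal A)$, and $\mathcal R$ is a closed right ideal with $\iota(\mathcal A)\mathcal R\subseteq\mathcal R$.*
2. *$\beta$ is a one parameter group of automorphisms of $\mathcal C$ which fixes $\iota(\mathcal A)$ pointwise and preserves $\mathcal R$.*
3. *$\mathcal W\Omega$ is dense in $\mathcal F$. Hence $\mathcal C\Omega$ is dense in $p\mathcal F$.*

*Proof.* (1) Let $k_\sigma=|\chi_\sigma\rangle\langle\chi_1|$. Then $k_\sigma=Q_\sigma k_\sigma$ and $\iota(a)=k_\sigma^*a^\flat k_\sigma$. So $\iota(a)=\lim_{\sigma\to0}k_\sigma^*ak_\sigma\in\mathcal C$. By (1),
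$$\iota(a)\Omega=\lim k_\sigma^*a(\chi_\sigma u)=\lim k_\sigma^*(\chi_\sigma u)a=\Omega a.$$

(2) We have $\Gamma_\lambda\eta\Gamma_\lambda^*=e^{i\lambda t}\eta$ for $\eta\in E_t$. So $\Gamma_\lambda$ normalizes $\mathcal W$, commutes with $Q_t$ and $Z_\mu$, and commutes with $a^\flat$ by the uniqueness in Lemma 7. Hence $Y$ is a unitary group which commutes with $u_t$, $u_t^*$, $\mathcal K$ and $a^\flat$. It fixes $\Omega$, since both $\Gamma_\lambda$ and $Z_\lambda$ multiply $\chi_1$ by $e^{i\lambda x}$. Finally $Z_\lambda p\in\mathcal K$, so
$$\beta_\lambda(c)=(Z_\lambda p)^*\,\Gamma_\lambda c\Gamma_\lambda^*\,(Z_\lambda p)\in\mathcal C.$$

(3) For $f\in C_c(E)$ we have $\sigma^{-1/2}W_fk_\sigma\Omega\to f$ as $\sigma\to0$. $\square$

**Lemma 10.** *The kernel of $\mathbb E$ is the closure of $\mathcal R+\mathcal R^*$. Moreover, $\mathcal R$ is the closed linear span of the elements*
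$$k\eta y,\qquad k\in p\mathcal K,\quad\eta\in E_t^\circ\ (t>0),\quad y\in\mathcal Wp.\tag{3}$$

*Proof.* Let $\mathcal R_0$ be this closed span. It is a right ideal of $\mathcal C$. It lies in $\mathcal R$, because $k^*\Omega$ has the form $gu$ and $\eta^*(gu)=0$. Let $\mathcal N$ be the closure of $\mathcal R_0+\mathcal R_0^*$. Then $\mathcal N\subseteq\ker\mathbb E$, so $\iota(\mathcal A)+\mathcal N$ is closed. We show that it is all of $\mathcal C$.

The element $pW_fW_g^*p$ is the norm convergent integral of $pf(s)g(t)^*p$. Write $f(s)=u_sb+\eta$ and $g(t)=u_tb'+\eta'$, with $\eta\in E_s^\circ$ and $\eta'\in E_t^\circ$. The terms containing $\eta$ or $\eta'$ lie in $\mathcal N$. What remains is $kak'^*$, where $a=bb'^*$, $k=pu_s$ and $k'=pu_t$. Note that $k=kQ_1$ and $k'=k'Q_1$.

Let $\delta=1/n$ and $\Delta_j=u_{j\delta}Q_\delta u_{j\delta}^*$, so that $Q_1=\Delta_0+\dots+\Delta_{n-1}$. For $l<j$,
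$$k\Delta_la\Delta_jk'^*=(k\Delta_l)\,(Q_{j\delta}au_{j\delta})\,(Q_\delta u_{j\delta}^*k'^*)$$
is of the form (3). For $l>j$ the adjoint is of that form. The diagonal part is
$$\sum_j\Delta_ja\Delta_j=\sum_ju_{j\delta}Q_\delta P_{j\delta}(a)Q_\delta u_{j\delta}^*.$$
Its distance from $\sum_j\Delta_jP_{j\delta}(a)^\flat$ is at most
$$\sup_{0\le s\le1}\|(P_s(a)-P_s(a)^\flat)Q_\delta\|.$$
This tends to $0$ with $\delta$, since $\{P_s(a)\mid s\le1\}$ is compact. Also $k\Delta_jk'^*\in p\mathcal Kp=\mathbb Cp$, so $k\Delta_jP_{j\delta}(a)^\flat k'^*\in\iota(\mathcal A)$. Thus $kak'^*\in\iota(\mathcal A)+\mathcal N$, and we conclude that $\ker\mathbb E=\mathcal N$.

If $c\in\mathcal R$, then $cc^*\in\ker\mathbb E=\mathcal N$. So a state which vanishes on $\mathcal R_0$ vanishes on $cc^*$, and hence on $c$. Two nested closed one-sided ideals which are annihilated by the same states coincide ([D] 2.9.4). Therefore $\mathcal R_0=\mathcal R$. $\square$

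**Lemma 13** below will deal with ideals. First come the two estimates on which everything rests.

**Lemma 11.** *If $z,z'\in\mathcal R$, then $\|z^*\beta_\lambda(z')\|\to0$ as $|\lambda|\to\infty$. If moreover $d\in\ker\mathbb E$, then*
$$\|\beta_\lambda(z)^*\,d\,\beta_\mu(z')\|\to0\qquad\text{as }|\lambda|,|\mu|\to\infty.\tag{4}$$

*Proof.* We first extend (R2) to $\eta\in E_s^\circ$ and $\eta'\in E_t^\circ$ with $s\ne t$. Taking adjoints, we may assume that $s<t$. Then $\eta^*Z_\lambda\eta'=\eta^*Z_\lambda Q_s\eta'$, and $Q_s\eta'$ lies in the closed span of $E_s^\circ E_{t-s}$. So $\|\eta^*Z_\lambda\eta'\|\to0$.

Next, $u_x^*\eta$ belongs to $E_{s-x}^\circ$ if $x<s$, and it is $0$ otherwise. Hence, for all $x,x'\ge0$,
$$\|\eta^*u_xu_{x'}^*Z_\lambda\eta'\|=\|(u_x^*\eta)^*Z_\lambda(u_{x'}^*\eta')\|\to0.$$
The integrals $\iint g(x)g'(x')u_xu_{x'}^*\,dx\,dx'$ span a dense subspace of $\mathcal T$. By dominated convergence, $\|\eta^*TZ_\lambda\eta'\|\to0$ for every $T\in\mathcal T$.

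By Lemma 10 we may take $z=k\eta y$ and $z'=k'\eta'y'$ as in (3). Since $Y_\lambda$ commutes with $k'$,
$$\beta_\lambda(z')=e^{i\lambda t}\,k'Z_{-\lambda}\eta'\,\Gamma_\lambda y'Y_\lambda^*.$$
Therefore
$$\|z^*\beta_\lambda(z')\|\le\|y\|\,\|y'\|\,\|\eta^*k^*k'Z_{-\lambda}\eta'\|\to0.$$
This gives (4) for $d\in\mathcal R$ and for $d\in\mathcal R^*$. The general case follows from Lemma 10. $\square$

Call a map $\Phi:\mathcal C\to\mathcal C$ *elementary* if it has the form
$$\Phi(c)=z'^*\,\mathbb E\big(z^*\,\mathbb E(x^*cx)\,z\big)\,z',\qquad x\in\mathcal C,\quad z,z'\in\mathcal R.$$
If $\Phi$ is elementary and $y\in\mathcal C$, then $y^*\Phi(\cdot)y$ is elementary.

**Lemma 12.** *Let $\Phi_1,\dots,\Phi_n$ be elementary maps, with data $x_j,z_j,z_j'$. Put $v_j(\lambda)=x_j\beta_{j\lambda}(z_j)z_j'$. Then for every $c\in\mathcal C$,*
$$\lim_{\lambda\to\infty}v_j(\lambda)^*\,c\,v_m(\lambda)=\delta_{jm}\Phi_j(c)\qquad\text{in norm.}$$

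*Proof.* Let $d=\mathbb E(x_j^*cx_m)$. By (4), replacing $x_j^*cx_m$ with $d$ in $v_j^*cv_m$ causes an error which tends to $0$. Since $\beta$ fixes $d$, the resulting expression is
$$z_j'^*\,\beta_{j\lambda}\big(z_j^*\,\beta_{(m-j)\lambda}(dz_m)\big)\,z_m'.$$
If $j\ne m$, this tends to $0$ by Lemma 11, because $dz_m\in\mathcal R$. If $j=m$, put $d'=z_j^*dz_j$. Then
$$\|z_j'^*\big(\beta_{j\lambda}(d')-\mathbb E(d')\big)z_j'\|=\|\beta_{-j\lambda}(z_j')^*\big(d'-\mathbb E(d')\big)\beta_{-j\lambda}(z_j')\|,$$
which tends to $0$ by (4). $\square$

For an ideal $J$ of $\mathcal W$, let $I(J)=\{a\in\mathcal A\mid a\mathcal W\subseteq J\}$. This ideal is invariant, because $E$ consists of multipliers. By (2), $I(\mathcal J_I)=I$. By Corollary A.3, $\mathcal J_{I(J)}\subseteq J$.

*For the rest of this section $E$ is nowhere deterministic.*

**Lemma 13.** *The projection $p$ is full in $\mathcal W$. If $J$ is an ideal of $\mathcal W$ and $\iota(a)\mathcal R\subseteq J$, then $a\in I(J)$.*

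*Proof.* In the shift picture $Q_te_\sigma$ is a Hilbert–Schmidt operator, so it lies in $\mathcal K$. For $\eta\in E_t^\circ$ and $y\in\mathcal W$ we therefore have
$$\eta y=\lim_{\sigma\to0}Q_te_\sigma\,\eta y\in\overline{\mathcal K\mathcal W}.\tag{5}$$
Let $J_0$ be the ideal generated by $p$, and let $I_0=I(J_0)$. Since $\mathcal K\subseteq J_0$, (5) shows that $\langle\eta,\eta\rangle\in I_0$ for all $\eta\in E_t^\circ$. So $D(E/I_0)=\mathcal A/I_0$. This forces $I_0=\mathcal A$, and hence $J_0=\mathcal W$.

Now suppose that $\iota(a)\mathcal R\subseteq J$, and let $\eta\in E_t^\circ$. For $k_1\in\mathcal Kp$, $k_2\in p\mathcal K$ and $y\in\mathcal Wp$,
$$a^\flat k_1k_2\eta y=k_1\,\iota(a)\,(k_2\eta y)\in J.$$
By (5), $a^\flat\eta y\in J$ for $y\in\mathcal Wp$. Since $p$ is full, this holds for all $y\in\mathcal W$. Hence
$$\|a\eta y+J\|\le\|(a-a^\flat)Q_t\|\,\|\eta\|\,\|y\|.$$
Write $I=I(J)$. The norm of $a\eta$ as a multiplier of $\mathcal W/J$ is $\|\langle a\eta,a\eta\rangle+I\|^{1/2}$, which is its norm in $E_t/E_tI$. So $aQ_t$ has norm at most $\|(a-a^\flat)Q_t\|$ on $E_t/E_tI$. Thus $a+I\in D(E/I)=0$. $\square$

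**Lemma 14.** *Let $c\in\mathcal C$ be positive. Let $J$ be the ideal of $\mathcal W$ generated by the elements $\Phi(c)$, with $\Phi$ elementary. Then $J$ is the ideal generated by $c$, and $J=\mathcal J_{I(J)}$.*

*Proof.* By Lemma 12, $J$ is contained in the ideal generated by $c$. Write $I=I(J)$. Since $\mathcal J_I\subseteq J$, it suffices to show that $c\in\mathcal J_I$.

Fix $x\in\mathcal C$ and let $a=\omega(x^*cx)$. For $z\in\mathcal R$, let $b=\omega(z^*\iota(a)z)$. Then $z'^*\iota(b)z'\in J$ for every $z'\in\mathcal R$, so $\iota(b^{1/2})\mathcal R\subseteq J$. By Lemma 13, $b\in I$. In other words,
$$\iota(a^{1/2})z\Omega\in\mathcal FI\qquad(z\in\mathcal R).$$
Now $\mathcal R$ is a right ideal and $\mathcal C\Omega$ is dense in $p\mathcal F$. So $\iota(a^{1/2})\mathcal R\subseteq\mathcal J_I\subseteq J$. A second application of Lemma 13 gives $a\in I$. Thus $c^{1/2}x\Omega\in\mathcal FI$ for all $x\in\mathcal C$, and so $c\in\mathcal J_I$. $\square$

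*Proof of Theorem 1.* (1) Since $p$ is full, an ideal $J$ of $\mathcal W$ is generated by any strictly positive element of $pJp$. By Lemma 14, $J=\mathcal J_{I(J)}$. So $I\mapsto\mathcal J_I$ and $J\mapsto I(J)$ are mutually inverse order preserving maps.

(2) Recall that $\mathcal C$ is strongly purely infinite ([KR2] Definition 5.1) if, for every positive matrix $(c_{jm})\in M_2(\mathcal C)$ and every $\epsilon>0$, there are $d_1,d_2\in\mathcal C$ with
$$\|d_j^*c_{jm}d_m-\delta_{jm}c_{jj}\|<\epsilon\qquad(j,m=1,2).\tag{6}$$
By Lemma 14, $c_{jj}$ lies in the ideal of $\mathcal C$ generated by the positive elements $\Phi(c_{jj})$. It is therefore a limit of finite sums of elements $y^*\Phi(c_{jj})y$. So there are elementary maps $\Phi_l$, indexed by two disjoint finite sets $S_1,S_2$ of positive integers, such that
$$\Big\|c_{jj}-\sum_{l\in S_j}\Phi_l(c_{jj})\Big\|<\epsilon/2\qquad(j=1,2).$$
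By Lemma 12, the elements $d_j=\sum_{l\in S_j}v_l(\lambda)$ satisfy (6) for large $\lambda$.

The algebra $\mathcal W$ is stably isomorphic to its full corner $\mathcal C$. Strong pure infiniteness is invariant under stable isomorphism and implies pure infiniteness ([KR2] Propositions 5.11 and 5.4). So $\mathcal W$ has both properties.

A $\sigma$-unital purely infinite algebra with no non-zero unital quotient is stable ([KR1] Theorem 4.24). Let $p_\sigma=|\chi_\sigma\rangle\langle\chi_\sigma|$. Then $\|e_sp_\sigma\|\le(\sigma/s)^{1/2}$, so $\|wp_\sigma\|\to0$ as $\sigma\to0$, for every $w\in\mathcal W$. In a unital quotient, $p_\sigma$ therefore vanishes for small $\sigma$. But $p_\sigma$ is equivalent to the full projection $p$, so the quotient is $0$. Hence $\mathcal W$ is stable.

(3) Nuclearity is Corollary A.3. By (1), every ideal of $\mathcal W$ occurs in an extension
$$0\to\mathcal J_I\to\mathcal W_E\to\mathcal W_{E/I}\to0,$$
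which is semisplit by nuclearity. Both $\mathcal W_E$ and $\mathcal W_{E/I}$ are $KK$-equivalent to $0$ by [H1] Theorem 1. By the six term sequence, so is $\mathcal J_I$.

A separable, nuclear, strongly purely infinite algebra absorbs $\mathcal O_2$ if and only if all of its ideals are $KK$-equivalent to $0$ (Gabe, [G2]). Thus $\mathcal W\cong\mathcal W\otimes\mathcal O_2$. Finally, two separable, nuclear, stable, $\mathcal O_2$-absorbing algebras are isomorphic if and only if their ideal lattices are order isomorphic (Kirchberg; see [G1]). Together with (1), this gives the classification. $\square$

## Deterministic parts

In this section $u$ is regular and $E$ is otherwise arbitrary. We use only Lemmas 7 and 10 and Claim 9.

*Proof of Theorem 2.* Passing to a quotient $E/I$, we may assume that $D=D(E)\ne0$. Let $a\in D$ and $\eta\in E_t^\circ$. We first show that $a^\flat\eta=0$.

Let $\delta=t/n$ and $\eta_j=Q_\delta u_{j\delta}^*\eta\in Q_\delta E_{t-j\delta}$, for $0\le j<n$. Then
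$$\eta=\sum_ju_{j\delta}\eta_j,\qquad a^\flat\eta=\sum_ju_{j\delta}a^\flat\eta_j,$$
and in both sums the terms have orthogonal ranges. On $E_{t-j\delta}$ the operator $aQ_\delta$ acts through the first tensor factor $E_\delta$. Therefore
$$(a^\flat\eta)^*(a^\flat\eta)\le2\Big(\|aQ_\delta\|_{\mathcal B(E_\delta)}^2+\|(a-a^\flat)Q_\delta\|^2\Big)\,\eta^*\eta.$$
The right side tends to $0$ as $n\to\infty$.

By Lemma 10 it follows that $\iota(a)\mathcal R=0$. Lemma 10 and Claim 9 also give $p\mathcal F=\Omega\mathcal A\oplus\overline{\mathcal R\Omega}$. So $\iota(a)$ is the rank one operator $\xi\mapsto\Omega a\langle\Omega,\xi\rangle$. As $\mathcal W\Omega$ is dense in $\mathcal F$, the algebra $\mathcal W$ contains the compact operators on $\mathcal FD$ as an ideal. This ideal is Morita equivalent to $D$.

Pure infiniteness passes to ideals, quotients and stably isomorphic algebras, and it is implied by $\mathcal O_2$-absorption ([KR1] Section 4). No non-zero algebra of type I is purely infinite. Since type I algebras are nuclear, the equivalences now follow from Theorem 1. $\square$

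## Appendix: continuous product systems with a unit

Here $E$ has a unit $u$, which need not be regular.

### Convolution operators

**Lemma A.1.** *The operators $e_\sigma$ form an approximate unit of $\mathcal W$ as $\sigma\to0$. The elements of $E$ are multipliers of $\mathcal W$, and continuous sections are strictly continuous. The products $W_fW_g^*$ span a dense subspace of $\mathcal W$.*

*Proof.* Since $\|W_f\|\le\int\|f(t)\|dt$, we may allow piecewise continuous $f$ of compact support. For a continuous section $\xi$, the operators $\xi(s)W_f$ and $W_f\xi(s)$ are again of the form $W_g$, with $g$ depending continuously on $s$ in $L^1$. In particular $e_\sigma W_f\to W_f$ and $W_fe_\sigma\to W_f$.

A contraction $e$ satisfies $(1-e)(1-e^*)\le2-e-e^*$. Hence $\|(1-e^*)x\|^2\le2\|x\|\|(1-e)x\|$, and similarly on the other side. So both limits hold with $e_\sigma^*$ in place of $e_\sigma$, and the first assertion follows. For the second, write $\xi(s)w=\lim\xi(s)e_\sigma w$ and $w\xi(s)=\lim we_\sigma\xi(s)$. These limits are locally uniform in $s$.

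For $s\le t$ we have $E_s^*E_t\subseteq E_{t-s}$. This operation is continuous on the bundle, as one sees by approximating the second vector with sums of products of continuous sections. Hence $W_f^*W_g$ has the form $W_h+W_{h'}^*$. Together with $W_fW_g=W_{f*g}$ and $W_f=\lim W_fe_\sigma^*$, this proves the last assertion. $\square$

### Representations

The next lemma is a form of the universal property proved by Arveson for $\mathcal A=\mathbb C$ and by Hirshberg in general ([H2]). We include a proof because we need to keep track of the commutant.

**Lemma A.2.** *Let $\pi$ be a non-degenerate representation of $\mathcal W$ on a separable Hilbert space $H$, extended to multipliers. There are contractions $V_\delta,V_\delta':H\to\mathcal F\otimes_{\mathcal A}H$ which intertwine each $d\in\pi(\mathcal W)'$ with $1\otimes d$, such that*
$$\pi(w)=\lim_{\delta\to0}\big(V_\delta^*(w\otimes1)V_\delta+V_\delta'^*(w\otimes1)V_\delta'\big)$$
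*strongly, for all $w\in\mathcal W$.*

*Proof.* Let $R_t\in\pi(\mathcal W)''$ be the projection onto the closed span of $\pi(E_t)H$. These projections decrease to a limit $R_\infty$. They tend to $1$ as $t\to0$, because $R_t\ge\pi(u_tu_t^*)$. For $\eta\in E_r$ we have $\pi(\eta)^*R_{t+r}=R_t\pi(\eta)^*$.

The map $\xi\otimes h\mapsto\pi(\xi(\cdot))h$ identifies $\mathcal F\otimes_{\mathcal A}H$ with
$$\{\zeta\in L^2(\mathbb R_+,H)\mid\zeta(t)\in R_tH\text{ a.e.}\},$$
and there $(\eta^*\zeta)(t)=\pi(\eta)^*\zeta(t+r)$. Define
$$(V_\delta h)(t)=\delta^{-1/2}(R_t-R_{t+\delta})h,\qquad(V_\delta'h)(t)=\delta^{1/2}1_{[0,1/\delta]}(t)R_\infty h.$$
These operators intertwine the commutant. We have
$$V_\delta^*V_\delta+V_\delta'^*V_\delta'=\delta^{-1}\int_0^\delta R_t\,dt,$$
which is at most $1$ and tends strongly to $1$. Moreover,
$$\eta^*V_\delta=V_\delta\pi(\eta)^*,\qquad\|\eta^*V_\delta'-V_\delta'\pi(\eta)^*\|\le(r\delta)^{1/2}\|\eta\|.$$
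Integrating, we obtain the formula for $w=W_fW_g^*$. The general case follows from Lemma A.1. $\square$

**Corollary A.3.** *Every ideal $J$ of $\mathcal W$ contains $\mathcal J_{I(J)}$. If $\mathcal A$ is nuclear, then so is $\mathcal W$.*

*Proof.* Take $\pi$ with kernel $J$. It annihilates $I(J)$, so $w\otimes1=0$ for $w\in\mathcal J_{I(J)}$. By Lemma A.2, $\pi(w)=0$.

Now let $\mathcal A$ be nuclear, and let $\rho$ be a unital representation of a separable $C^*$-algebra $\mathcal D$ which commutes with a given $\pi$. Then $H$ is a module over the minimal tensor product $\mathcal A\otimes\mathcal D$, and
$$\mathcal F\otimes_{\mathcal A}H=(\mathcal F\otimes\mathcal D)\otimes_{\mathcal A\otimes\mathcal D}H.$$
So the representation $w\otimes d\mapsto w\otimes\rho(d)$ on this space is continuous for the minimal norm. By Lemma A.2, so is $w\otimes d\mapsto\pi(w)\rho(d)$. $\square$

### Regular units

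**Proposition A.4.** *Suppose that the domain of $L$ contains a dense unital $*$-subalgebra $\mathcal A_0$. Then $u$ is regular in each of the following cases.*

(a) *The map $t\mapsto P_t$ is norm continuous on $(0,\infty)$.*

(b) *The unit generates $E$, the algebra $\mathcal A_0$ is $P$-invariant, and $s\mapsto L(P_s(a)^*P_s(b))$ is continuous for all $a,b\in\mathcal A_0$.*

*Proof.* (a) Let $\eta,\eta'\in E_t^\circ$ have norm at most $1$. Put $b_\lambda=\eta^*Z_\lambda\eta'$ and
$$\epsilon(r)=\|u_r\eta-\eta u_r\|+\|u_r\eta'-\eta'u_r\|.$$
The function $\epsilon$ is continuous and $\epsilon(0)=0$. We have
$$P_r(b_\lambda)=(\eta u_r)^*Z_\lambda(\eta'u_r),\qquad e^{i\lambda r}b_\lambda=(u_r\eta)^*Z_\lambda(u_r\eta').$$
So $\|P_r(b_\lambda)-e^{i\lambda r}b_\lambda\|\le\epsilon(r)$ for all $\lambda$. Fix $s>0$, and apply this with $r=s$ and with $r=s'=s+\pi/|\lambda|$. The two phases are opposite, so
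$$2\|b_\lambda\|\le\|P_{s'}-P_s\|+\epsilon(s)+\epsilon(s').$$
Thus $\limsup_{|\lambda|\to\infty}\|b_\lambda\|\le\epsilon(s)$. Now let $s\to0$.

(b) To say that $u$ generates $E$ means that the vectors
$$\eta=a_nu_{t_n}\cdots a_1u_{t_1}a_0,\qquad t_1+\dots+t_n=t,$$
span a dense subspace of $E_t$. We may take $a_j\in\mathcal A_0$. Let $\eta,\eta'$ be two such vectors, written over a common partition, and put $F(x)=\eta^*u_xu_x^*\eta'$ for $0\le x\le t$.

If $x=t_n+\dots+t_{j+1}+s$ with $0\le s\le t_j$, then $u_x^*\eta=P_s(b)u_{t_j-s}\zeta$, where $b\in\mathcal A_0$ and $\zeta$ do not depend on $s$. The same holds for $\eta'$. So on this interval
$$F(x)=\zeta^*P_{t_j-s}(G(s))\zeta',\qquad G(s)=P_s(b)^*P_s(b').$$
The function $G$ is $C^1$, it takes values in the domain of $L$, and $LG$ is continuous. Hence $P_{t_j-s}(G(s))$ is $C^1$, with derivative $P_{t_j-s}(G'(s)-LG(s))$. Thus $F$ is continuous and piecewise $C^1$, and
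$$(Q_t\eta)^*Z_\lambda(Q_t\eta')=-\int_0^te^{i\lambda x}F'(x)\,dx.$$
This tends to $0$ by the Riemann–Lebesgue lemma. The vectors $Q_t\eta$ span a dense subspace of $E_t^\circ$, so (R2) holds. $\square$

## References

[A1] Arveson, W.B., Continuous analogues of Fock space. II. The spectral $C^*$-algebra, *J. Funct. Anal.* **90** (1990), 138–205.

[A2] Arveson, W.B., Four lectures on noncommutative dynamics, arXiv:math/0207278.

[BS] Bhat, B.V.R. and Skeide, M., Tensor product systems of Hilbert modules and dilations of completely positive semigroups, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* **3** (2000), 519–575.

[Co] Cooper, J.L.B., One-parameter semigroups of isometric operators in Hilbert space, *Ann. of Math.* **48** (1947), 827–842.

[Cu] Cuntz, J., Simple $C^*$-algebras generated by isometries, *Comm. Math. Phys.* **57** (1977), 173–185.

[D] Dixmier, J., *$C^*$-Algebras*, North Holland, 1977.

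[G1] Gabe, J., A new proof of Kirchberg's $\mathcal O_2$-stable classification, *J. Reine Angew. Math.* **761** (2020), 247–289.

[G2] Gabe, J., Lifting theorems for completely positive maps, *J. Noncommut. Geom.* **16** (2022), 391–421.

[H1] Hirshberg, I., $C^*$-algebras of Hilbert module product systems, *J. Reine Angew. Math.* **570** (2004), 131–142; arXiv:math/0205238.

[H2] Hirshberg, I., On the universal property of Pimsner–Toeplitz $C^*$-algebras and their continuous analogues, *J. Funct. Anal.* **219** (2005), 21–33; arXiv:math/0310407.

[HZ] Hirshberg, I. and Zacharias, J., On the structure of spectral algebras and their generalizations, *Advances in Quantum Dynamics*, Contemp. Math. **335**, Amer. Math. Soc., 2003.

[Ka] Katsura, T., Ideal structure of $C^*$-algebras associated with $C^*$-correspondences, *Pacific J. Math.* **230** (2007), 107–145.

[KR1] Kirchberg, E. and Rørdam, M., Non-simple purely infinite $C^*$-algebras, *Amer. J. Math.* **122** (2000), 637–666.

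[KR2] Kirchberg, E. and Rørdam, M., Infinite non-simple $C^*$-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$, *Adv. Math.* **167** (2002), 195–264.

[KS] Khoshkam, M. and Skandalis, G., Toeplitz algebras associated with endomorphisms and Pimsner–Voiculescu exact sequences, *Pacific J. Math.* **181** (1997), 315–331.

[Ku] Kumjian, A., On certain Cuntz–Pimsner algebras, *Pacific J. Math.* **217** (2004), 275–289.

[P] Pimsner, M.V., A class of $C^*$-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$, *Free Probability Theory*, 189–212, Fields Inst. Commun. **12**, Amer. Math. Soc., 1997.

[S1] Skeide, M., Dilation theory and continuous tensor product systems of Hilbert modules, *Quantum Probability and Infinite Dimensional Analysis*, QP–PQ **15**, World Scientific, 2003.

[S2] Skeide, M., The index of (white) noises and their product systems, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* **9** (2006), 617–655.

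[Z] Zacharias, J., Continuous tensor products and Arveson's spectral $C^*$-algebras, *Mem. Amer. Math. Soc.* **143** (2000), no. 680.
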